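\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title[A short proof of the Removal Lemma for linear systems]{A Short Proof of the Removal Lemma for Linear Systems over Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page derivation of the removal lemma of Kr\'al', Serra and Vena for integer linear systems over finite abelian groups from the removal lemma for hypergraphs. One vertex class of the hypergraph is the set of solutions, and the others are the groups of homogeneous solutions which vanish at a given coordinate. The matrix is never transformed and no condition on its determinantal is needed. The argument also applies to cosets of subgroups in a product of arbitrary finite groups.
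\end{abstract}

\maketitle

\section{Introduction}

The first arithmetic removal lemma was proved by Green \cite{Green} in 2005, as a counterpart of the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}. It says that subsets $X_1,\ldots,X_m$ of a finite abelian group which contain a small proportion of the solutions of
$$
x_1+\cdots+x_m=0
$$
are close to subsets which contain none.

Kr\'al', Serra and Vena \cite{KSV09} reproved this result, for all finite groups, by means of graphs. Systems of equations over finite fields were then treated with hypergraphs by Shapira \cite{Shapira} and, independently, by Kr\'al', Serra and Vena \cite{KSV12}. Shapira raised the case of abelian groups, which is the subject of \cite{KSV13}.

The {\it $k$-th determinantal} $d_k(A)$ of an integer matrix $A$ is the greatest common divisor of its $k\times k$ minors. The purpose of this note is to give a simple proof of the main theorem of \cite{KSV13}, which reads as follows.

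\begin{theorem}[Kr\'al', Serra and Vena]\label{t.main}
For every positive integer $m$ and every $\epsilon>0$ there is a $\delta=\delta(m,\epsilon)>0$ with the following property.

Let $1\le k\le m$, let $A$ be a $k\times m$ integer matrix, and let $G$ be an abelian group whose order $n$ is coprime with $d_k(A)$. Let $b\in G^k$ and $X_1,\ldots,X_m\subset G$. If $Ax=b$ has at most $\delta n^{m-k}$ solutions in $\prod_{i}X_i$, then there are sets $X_i'\subset X_i$, each with at most $\epsilon n$ elements, such that $Ax=b$ has no solution in $\prod_{i}(X_i\setminus X_i')$.
\end{theorem}

Informally, $o(n^{m-k})$ solutions can always be covered by $o(n)$ values of each variable, uniformly in the group and in the entries of the matrix.

The proof in \cite{KSV13} constructs a hypergraph for matrices in which every $k$ cyclically consecutive columns are invertible modulo $n$. A general system is brought to that form by a chain of extensions, which rely on the Smith normal form and on Dirichlet's theorem on primes. Vena \cite[Theorems 2 and 4]{Vena} developed this method further, removing the coprimality condition and allowing any coset of a subgroup of $G^m$ as the set of solutions. Candela, Szegedy and Vena \cite{CSV} constructed hypergraph representations for matrices with $d_k(A)=1$ over compact abelian groups; in their statement $\delta$ depends on the matrix.

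Our proof keeps the general scheme of these papers and replaces the construction of the hypergraph. We write a solution, redundantly, as
$$
v^0+v^1+\cdots+v^m,
$$
where $v^0$ is any solution and, for $i\ge 1$, the vector $v^i$ is any solution of the homogeneous system whose $i$-th coordinate is zero. The $i$-th coordinate of the sum does not depend on $v^i$, and this defines a hypergraph. Conversely, one can pass between any two solutions with the same $i$-th coordinate by changing $v^i$ alone, and this converts deleted edges into deleted group elements.

Two ingredients come from earlier work. Parametrizations in which the $i$-th coordinate omits the $i$-th variable were used for arithmetic progressions and related configurations by Frankl and R\"odl \cite{FR}, Solymosi \cite{Solymosi} and Szegedy \cite{Szegedy}. The rule of deleting an element once a $1/m$ fraction of its edges has been deleted is that of \cite{KSV09,KSV13}, and it also underlies the symmetry preserving removal lemma of \cite{Szegedy}. What we have not found in the literature is the choice of the vertex classes, which works for all systems at once.

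As in \cite{KSV13}, we take as given the removal lemma for hypergraphs, due to Gowers \cite{Gowers} and to Nagle, R\"odl, Schacht and Skokan \cite{NRS,RSk}. An input of this depth is to be expected, since Theorem~\ref{t.main} implies Szemer\'edi's theorem. We use no other external result.

Let $V=V_0\times V_1\times\cdots\times V_m$. Call $E\subset V$ an {\it $i$--cylinder} if changing the $V_i$--component of a point never affects its membership in $E$. Thus an $i$--cylinder encodes a set of edges with one vertex in each class other than $V_i$. The following statement is \cite[Theorem~1.13]{Tao} for the $m$--uniform hypergraph with edges $\{0,\ldots,m\}\setminus\{i\}$, $1\le i\le m$. In the notation used there, $R_i=E_i\setminus E_i'$.

\begin{theorem}[Hypergraph removal lemma]\label{t.hyp}
For every positive integer $m$ and every $\eta>0$ there is a $\delta_0(m,\eta)>0$ with the following property.

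Let $V=V_0\times\cdots\times V_m$ be a product of finite nonempty sets and, for $1\le i\le m$, let $E_i\subset V$ be an $i$--cylinder. If $|E_1\cap\cdots\cap E_m|\le\delta_0(m,\eta)|V|$, then for $1\le i\le m$ there are $i$--cylinders $R_i$ with $|R_i|\le\eta|V|$ such that
$$
E_1\cap\cdots\cap E_m\subset R_1\cup\cdots\cup R_m.
$$
\end{theorem}

Section~\ref{s.cosets} contains the whole argument, phrased for cosets. Theorem~\ref{t.main} is read off in Section~\ref{s.proof}. In Section~\ref{s.hyp} we comment on the determinantal and show that commutativity is not needed for the result on cosets.

\section{Cosets of subgroups}\label{s.cosets}

We write $x_i$ for the $i$-th coordinate of a vector $x$, and $S_i=\{x_i: x\in S\}$ for the $i$-th projection of a set $S$ of vectors. The statement of the next lemma is due to Vena \cite[Theorem~4]{Vena}. We prove it directly from Theorem~\ref{t.hyp}.

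\begin{lemma}\label{l.coset}
Let $m$ be a positive integer, let $\epsilon>0$ and put $\delta=\delta_0(m,\epsilon/m)$. Let $G$ be a finite abelian group, let $S$ be a coset of a subgroup $\Lambda$ of $G^m$, and let $X=X_1\times\cdots\times X_m\subset G^m$.

If $|S\cap X|\le\delta|S|$, then there are sets $X_i'\subset X_i$ with $|X_i'|\le\epsilon|S_i|$ such that $S\cap\prod_i(X_i\setminus X_i')=\emptyset$.
\end{lemma}

\begin{proof}
Take as vertex classes
$$
V_0=S\qquad\text{and}\qquad V_i=\{x\in\Lambda: x_i=0\},\quad 1\le i\le m.
$$
Let $V=V_0\times\cdots\times V_m$ and define $\sigma:V\to S$ by
$$
\sigma(v^0,v^1,\ldots,v^m)=v^0+v^1+\cdots+v^m.
$$
For $x\in S$ let $F_x=\sigma^{-1}(x)$, and put $N=|V_1|\cdots|V_m|$, so that $|V|=N|S|$.

\begin{claim}\label{c.size}
We have $|F_x|=N$ for every $x\in S$.
\end{claim}

\begin{proof}
Each choice of $v^1,\ldots,v^m$ is completed to a point of $F_x$ by exactly one element of $V_0$, namely $v^0=x-v^1-\cdots-v^m$.
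\end{proof}

\begin{claim}\label{c.shift}
Let $1\le i\le m$ and let $R$ be an $i$--cylinder. If $x,y\in S$ and $x_i=y_i$, then $|F_x\cap R|=|F_y\cap R|$.
\end{claim}

\begin{proof}
The difference $y-x$ lies in the group $V_i$. Adding it to the component $v^i$ is a bijection from $F_x$ to $F_y$, and it does not affect membership in $R$.
\end{proof}

For $1\le i\le m$ let $E_i=\{v\in V:\sigma(v)_i\in X_i\}$. This is an $i$--cylinder, because the vectors in $V_i$ have $i$-th coordinate zero. The intersection of the $E_i$ is $\sigma^{-1}(S\cap X)$, which by Claim~\ref{c.size} has $N|S\cap X|\le\delta|V|$ points. Hence Theorem~\ref{t.hyp} provides $i$--cylinders $R_i$ with $|R_i|\le\epsilon N|S|/m$ and
\begin{equation}\label{e.cover}
F_x\subset R_1\cup\cdots\cup R_m\qquad\text{for every }x\in S\cap X.
\end{equation}
Call $x\in S$ {\it $i$--heavy} if $|F_x\cap R_i|\ge N/m$, and set
$$
X_i'=X_i\cap\{x_i: x\in S\text{ is $i$--heavy}\}.
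$$

By \eqref{e.cover} and Claim~\ref{c.size}, every $x\in S\cap X$ is $i$--heavy for some $i$, and then $x_i\in X_i'$. Therefore $S$ does not meet $\prod_i(X_i\setminus X_i')$.

It remains to bound $|X_i'|$. The sets $F_x$ are disjoint, so at most $m|R_i|/N\le\epsilon|S|$ elements of $S$ are $i$--heavy. The elements of $S$ with a given $i$-th coordinate $a\in S_i$ form a coset of $V_i$, so there are $|V_i|=|S|/|S_i|$ of them. If $a\in X_i'$, then all of them are $i$--heavy, by Claim~\ref{c.shift}. Thus $|X_i'|\cdot|S|/|S_i|\le\epsilon|S|$, as required.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Take $\delta=\delta_0(m,\epsilon/m)$ and let $S=\{x\in G^m:Ax=b\}$. If $S$ is empty, take all the $X_i'$ empty. Otherwise $S$ is a coset of the kernel of the homomorphism $A:G^m\to G^k$. The image of this homomorphism has at most $n^k$ elements, so $|S|\ge n^{m-k}$. Hence
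$$
\Big|S\cap\prod_iX_i\Big|\le\delta n^{m-k}\le\delta|S|,
$$
and Lemma~\ref{l.coset} gives the desired sets, with $|X_i'|\le\epsilon|S_i|\le\epsilon n$. \qed

\section{On the determinantal and on commutativity}\label{s.hyp}

The condition $\gcd(d_k(A),n)=1$ was not used above. Its effect is to make the inequality $|S|\ge n^{m-k}$ an equality. For an arbitrary matrix, Lemma~\ref{l.coset} permits as many as $\delta|S|$ solutions, with $\delta$ still independent of the entries of $A$. This is the general form of the theorem discussed in the last section of \cite{KSV13} and established in \cite{Vena}.

Commutativity can be dispensed with as well, because the classes $V_1,\ldots,V_m$ are kernels and hence normal subgroups of $\Lambda$.

\begin{proposition}\label{p.groups}
Lemma~\ref{l.coset} holds, with the same $\delta$, when $G^m$ is replaced by a product $G_1\times\cdots\times G_m$ of arbitrary finite groups.
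\end{proposition}

\begin{proof}
A right coset is a left coset of a conjugate subgroup, so we may assume that $S=s\Lambda$. Put $V_0=S$, $V_i=\{x\in\Lambda:x_i=1\}$ and $\sigma(v)=v^0v^1\cdots v^m$. Claim~\ref{c.size} holds with $v^0=x(v^1\cdots v^m)^{-1}$.

For Claim~\ref{c.shift}, note that $w=x^{-1}y\in V_i$. Given $v\in F_x$, let $t=v^{i+1}\cdots v^m\in\Lambda$, with $t=1$ if $i=m$. Replace $v^i$ by $v^i\,twt^{-1}$, which lies in $V_i$ by normality. This changes $\sigma(v)$ from $x$ to $xw=y$. Since $t$ is unchanged, the same operation with $w^{-1}$ in place of $w$ undoes it. We thus have a bijection from $F_x$ to $F_y$ which alters only $v^i$.

Finally, $\sigma(v)_i=v^0_iv^1_i\cdots v^m_i$ does not depend on $v^i$, and the elements of $S$ sharing their $i$-th coordinate with a given $x\in S$ form the coset $xV_i$. The rest of the proof of Lemma~\ref{l.coset} uses only these two facts and the two claims.
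\end{proof}

Proposition~\ref{p.groups} does not contain the nonabelian result of \cite{KSV09}, since the solutions of $x_1x_2\cdots x_m=1$ need not form a coset.

\begin{thebibliography}{99}

\bibitem{CSV} P. Candela, B. Szegedy and L. Vena, On linear configurations in subsets of compact abelian groups, and invariant measurable hypergraphs, \emph{Ann. Comb.} 20 (2016), 487--524; arXiv:1408.6753.

\bibitem{FR} P. Frankl and V. R\"odl, Extremal problems on set systems, \emph{Random Structures Algorithms} 20 (2002), 131--164.

\bibitem{Gowers} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.} 166 (2007), 897--946.

\bibitem{Green} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.

\bibitem{KSV09} D. Kr\'al', O. Serra and L. Vena, A combinatorial proof of the removal lemma for groups, \emph{J. Combin. Theory Ser. A} 116 (2009), 971--978.

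\bibitem{KSV12} D. Kr\'al', O. Serra and L. Vena, A removal lemma for systems of linear equations over finite fields, \emph{Israel J. Math.} 187 (2012), 193--207.

\bibitem{KSV13} D. Kr\'al', O. Serra and L. Vena, On the removal lemma for linear systems over abelian groups, \emph{European J. Combin.} 34 (2013), 248--259; arXiv:1106.4243.

\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, The counting lemma for regular $k$-uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006), 113--179.

\bibitem{RSk} V. R\"odl and J. Skokan, Applications of the regularity lemma for uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006), 180--194.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Vol. II, North-Holland, 1978, 939--945.

\bibitem{Shapira} A. Shapira, A proof of Green's conjecture regarding the removal properties of sets of linear equations, \emph{J. London Math. Soc.} 81 (2010), 355--373.

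\bibitem{Solymosi} J. Solymosi, A note on a question of Erd\H{o}s and Graham, \emph{Combin. Probab. Comput.} 13 (2004), 263--267.

\bibitem{Szegedy} B. Szegedy, The symmetry preserving removal lemma, \emph{Proc. Amer. Math. Soc.} 138 (2010), 405--408.

\bibitem{Tao} T. Tao, A variant of the hypergraph removal lemma, \emph{J. Combin. Theory Ser. A} 113 (2006), 1257--1280; arXiv:math/0503572.

\bibitem{Vena} L. Vena, On the removal lemma for linear configurations in finite abelian groups, arXiv:1505.02280 (2015).

\end{thebibliography}

\end{document}
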